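\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\coker}{coker}
\newcommand{\exend}{\unskip\null\hfill\ensuremath{\diamond}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Optimally Stable Partial Matchings\\ Induced by Persistence Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

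\begin{document}
\maketitle

\begin{abstract}
A map between persistence modules induces partial matchings between their barcodes. The barcodes are stable under noise, but the known matchings are not. We show that no deterministic integer-valued matching that is correct on interval decomposable maps can be continuous, and that one random number removes the obstruction. We construct a random partial matching that is additive, independent of bases and computable by column reduction. For two $\delta$-interleaved maps with at most $n$ bars in a window of length $L$, the expected $p$-th power of the $p$-Wasserstein distance between the two matchings is $O(L^{p-1}n\delta)$ for every $p>2$, and for $p=2$ up to logarithms. A second, fractional matching attains this bound for every $p>1$, and for $p=1$ up to one logarithm. We also prove that no induced matching, random or fractional, has a smaller order of error. All results hold for arbitrary maps between modules with finite barcodes, over any field.
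\end{abstract}

\section{Introduction}

Persistent homology turns a filtered space into a persistence module, and the module is described by a multiset of intervals, its barcode or persistence diagram~\cite{CB}. Barcodes are useful in data analysis because they are stable: if two modules are $\delta$-interleaved, their bars differ by at most $\delta$~\cite{BL}.
\smallskip

When one filtered space is contained in another, we also get a persistence map $f\colon V\to U$, and we want to know which bar of $V$ corresponds to which bar of $U$. If $f$ is a direct sum of maps between interval modules, the summands give the answer. In general there is no such decomposition~\cite{EH}. Bauer and Lesnick~\cite{BL} defined a matching $\chi_f$ for every $f$, which has since been used for cycle registration~\cite{RB} and in loss functions for image segmentation~\cite{Stucki}. Gonzalez-Diaz, Soriano-Trigueros and Torras-Casas~\cite{GST} defined a finer matching $\cP_f$ that is additive and agrees with the decomposition when there is one. Neither matching inherits the stability of the barcodes.

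\begin{example}\label{exa:jump}
Let $I_1=[a,8)$, $I_2=[2,7)$ and $J=[0,5)$, with $1\le a\le 3$, and consider
\[
f=(1\ \ 1)\colon k_{I_1}\oplus k_{I_2}\longrightarrow k_J .
\]
Both $\chi_f$ and $\cP_f$ match $J$ with the bar that is born first. So the partner of $J$ jumps from $I_1$ to $I_2$ as $a$ passes $2$, although the bars are long and $I_1$ never approaches $I_2$. \exend
\end{example}

In this article we determine how stable an induced matching can be. We regard a matched pair $([a,b),[c,d))$ as a point of $\bR^4$, and compare matchings with the Wasserstein distance $W_p$, as is done for persistence diagrams. A matching rule is \emph{exact} if it returns the summands on direct sums of maps between interval modules. Section~\ref{sec:background} gives the precise definitions.

\begin{theorem}\label{thm:main}
Fix a field and $L>0$, and consider persistence maps with bars in $[0,L)$. In \textup{(a)} and \textup{(b)}, $f$ and $g$ are any two $\delta$-interleaved maps with at most $n$ bars each, $\delta>0$, and $C_p$ depends only on $p$.
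\begin{enumerate}[label=\textup{(\alph*)}]
\item There are exact, additive, integer-valued rules $\cQ^\omega$, $\omega\in(0,L)$, computable with $O(n^4)$ field operations, such that for a uniformly random $\omega$,
\[
\EE\, W_p(\cQ^\omega_f,\cQ^\omega_g)^p\le C_p\,L^{p-1}n\delta\qquad(p>2).
\]
For $p=2$ this holds with an extra factor $\log^2(2+L/\delta)$.
\item There is an exact, deterministic, fractional rule $\cS$ such that
\[
W_p(\cS_f,\cS_g)^p\le C_p\,L^{p-1}n\delta\qquad(p>1).
\]
For $p=1$ this holds with an extra factor $\log(2+L/\delta)$.
\item Let $P$ be any exact rule, possibly random and fractional, and let $p\ge1$, $N\ge1$ and $0<\delta\le L/2$. There are $\delta$-interleaved maps $f,g$ with $3N$ bars each such that
\[
\EE\,W_p(P_f,P_g)^p\ge 8^{-p}L^{p-1}N\delta .
\]
If $P$ is deterministic and integer-valued, there are $\delta$-interleaved maps $f,g$ with three bars each such that $W_p(P_f,P_g)\ge L/8$.
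\end{enumerate}
\end{theorem}

Thus the optimal error is of order $L^{p-1}n\delta$ for every $p>1$, and for $p>2$ additivity costs only a constant factor. The error per bar does not depend on the number of bars, on their nesting, or on the indecomposable summands of the maps. The matching $\cQ^\omega$ has two further properties:
\begin{itemize}
\item it is stable with respect to the $\ell^1$ distance between filtrations (Corollary~\ref{cor:filtrations});
\item if $g$ has a summand $k_I\to k_J$, then $\cQ^\omega_f$ recovers that pair to any precision $r\le|I\cap J|$ with probability at least $1-16\delta/r$, whatever the rest of $g$ is (Theorem~\ref{thm:recovery}).
\end{itemize}
The main idea is to make the matching commute with rounding to a dyadic grid, at all scales at once. What the matching looks like at a given resolution then depends only on what the map looks like at that resolution. A random shift of the grid makes it unlikely that a small perturbation is seen at a coarse resolution.
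\smallskip

To our knowledge, stability of an induced matching was previously known only in special cases. Torras-Casas and Gonzalez-Diaz~\cite{TG} proved it for Vietoris--Rips homology in degree $0$, where all bars start together and every map decomposes into intervals. Other sufficient conditions for such a decomposition are given in~\cite{JNT,UG}. For general maps there are stable invariants that are not matchings: the kernel, image and cokernel~\cite{CEHM}, and a three-parameter module recently introduced in~\cite{DSTG}, partly because $\cP_f$ is unstable. The authors of~\cite{GST} ask about approximate matchings, by analogy with approximate barcodes. Theorem~\ref{thm:main} supplies an error bound for any method that approximates the map up to an interleaving.
\smallskip

Several ingredients come from earlier work. Reading a matching from the pivots of a sorted matrix of $f$, and proving additivity through canonical submodules, is the method of~\cite{GST}. We use a different order, due to Morton~\cite{Morton}, and different matrices. Randomly shifted grids and multiscale bounds are standard in optimal transport~\cite{Charikar,IT,WB}, and random grid translations have been applied to multiparameter persistence in~\cite{grids}. Averaging over random perturbations was used to stabilize Fr\'echet means in~\cite{Munch} and other outputs of persistence computations in~\cite{BBW}. Here the data are not perturbed, so exactness is preserved.
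\smallskip

Section~\ref{sec:background} fixes notation. Sections~\ref{sec:matching} and~\ref{sec:properties} define $\cQ^\omega$ and establish its algebraic properties. Sections~\ref{sec:stability}, \ref{sec:small} and~\ref{sec:lower} prove parts (a), (b) and (c) of Theorem~\ref{thm:main}. Appendix~\ref{app:comparison} shows that certain properties of $\cP_f$ and $\chi_f$ cannot be kept by any stable rule.

\section{Background}\label{sec:background}

\subsection{Persistence modules and persistence maps}

We work over a field $k$. All persistence modules are indexed by $\bR$ and are isomorphic to finite direct sums of interval modules $k_{[a,b)}$ with $a<b$ real. We identify a bar $[a,b)$ with the point $(a,b)$, give $\bR^2$ the coordinatewise order $\le$, and measure distances in the maximum norm. Bars of the domain $V$ are written $I=[a,b)$ and bars of the codomain $U$ are written $J=[c,d)$. The structure maps of $V$ and $U$ are $\rho$ and $\varphi$.

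There is a nonzero map $k_I\to k_J$ if and only if $c\le a<d\le b$. It is then a multiple of the map $k_{IJ}$ that is the identity on $I\cap J=[a,d)$. A persistence map is \emph{interval decomposable} if it is isomorphic to a direct sum of maps $k_{IJ}$, $k_I\to0$ and $0\to k_J$.

The \emph{bars of} $f\colon V\to U$ are those of $V$ together with those of $U$. Let $\cM_L$ be the category of maps whose bars lie in $[0,L)$, with commutative squares as morphisms. Replacing all spaces outside $[0,L)$ by $0$ is an exact functor to $\cM_L$, called truncation. Infinite bars can be handled by truncating them.

Write $f(\delta)_t=f_{t+\delta}$. A \emph{$\delta$-interleaving} of $f$ and $g$ is a pair of morphisms $f\to g(\delta)$ and $g\to f(\delta)$ whose two composites are the structure maps over a time $2\delta$.

We also use the path metric of Bubenik, Scott and Stanley~\cite{BSS}. For a morphism $\theta$ in $\cM_L$, let $e_\theta(t)$ be the sum of the dimensions of the kernels and cokernels of its two components at time $t$. The \emph{cost} of $\theta$ is $\int e_\theta(t)\,dt$, and $d_1(f,g)$ is the infimum of the total costs of zigzags of morphisms joining $f$ to $g$.

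\begin{lemma}\label{lem:d1}
If $f,g\in\cM_L$ are $\delta$-interleaved and have at most $n$ bars each, then $d_1(f,g)\le 6n\delta$.
\end{lemma}
\begin{proof}
Truncate the zigzag $f\to g(\delta)\leftarrow g$. The kernel of the first morphism lies in that of $f\to f(2\delta)$, and its cokernel is a quotient of that of $g(-\delta)\to g(\delta)$. So it costs at most $4n\delta$. The second morphism is a structure map and costs at most $2n\delta$.
\end{proof}

\subsection{Partial matchings and distances between them}

Let $m^V_I$ be the multiplicity of $I$ in the barcode of $V$. A \emph{fractional partial matching} is a function $P(I,J)\ge0$ such that
\[
\sum_J P(I,J)\le m^V_I\qquad\text{and}\qquad \sum_I P(I,J)\le m^U_J .
\]
If its values are integers, it is a partial matching in the sense of~\cite{GST}. We view $P$ as a finitely supported measure on $\bR^4$, with coordinates $(a,b,c,d)$.

A \emph{rule} assigns a fractional partial matching $P_f$ to each isomorphism class in $\cM_L$. It is \emph{additive} if $P_{f\oplus g}=P_f+P_g$. It is \emph{exact} if, for interval decomposable $f$, the number $P_f(I,J)$ is the multiplicity of the summand $k_{IJ}$ (zero if there is no such summand).

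\begin{definition}
Put $w(I,J)=|I\cap J|/2$. A \emph{plan} between $P$ and $P'$ is a function $\gamma(x,y)\ge0$ whose marginals satisfy $\gamma_1\le P$ and $\gamma_2\le P'$. For $1\le p<\infty$, the number $W_p(P,P')^p$ is the minimum over all plans of
\[
\sum_{x,y}\gamma(x,y)\|x-y\|_\infty^p+\sum_x (P-\gamma_1)(x)\,w(x)^p+\sum_y(P'-\gamma_2)(y)\,w(y)^p .
\]
\end{definition}

So a pair is either moved, or deleted at a price given by the overlap of its two bars. Since an average of plans is a plan, $W_p^p$ is jointly convex.

\subsection{Persistence bases}

Decompositions $V\cong\bigoplus_j k_{[a_j,b_j)}$ and $U\cong\bigoplus_i k_{[c_i,d_i)}$ give $f$ a matrix $F$, whose columns and rows are labelled by bars. We have
\begin{equation}\label{eq:support}
F(i,j)\ne0\quad\Longrightarrow\quad c_i\le a_j<d_i\le b_j .
\end{equation}
For $s\le t$, let $F_{s,t}$ be the submatrix with columns $a_j\le s$ and rows $d_i>t$. By~\eqref{eq:support}, it is the matrix of the composite $V_s\to U_t$, padded with zero rows and columns.

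For a downset $D$ of bars, let $V_D$ be the sum of the summands of $V$ with bars in $D$. By~\eqref{eq:support}, every persistence map $V\to U$ sends $V_D$ into $U_D$. Applying this to the identity shows that $V_D$ does not depend on the decomposition.

\subsection{Lemmas about pivots and transport}

Reduce a matrix $M$ by left-to-right column operations until the lowest nonzero entries of its nonzero columns lie in different rows. The positions of these entries are the \emph{pivots} of $M$. For a space $\Sigma$ of column vectors, let $\low(\Sigma)$ be the set of positions of the lowest nonzero entries of its vectors. This set grows with $\Sigma$ and has $\dim\Sigma$ elements. The following facts are standard; the first is the pairing lemma of~\cite{CEM}.

\begin{lemma}\label{lem:pivots}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The number of pivots in a lower left submatrix of $M$ equals the rank of that submatrix.
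\item If $\Sigma$ is the span of the first $j$ columns, their pivots occupy the rows $\low(\Sigma)$.
\item If $(i,j)$ is a pivot, column $j$ is not a combination of earlier columns, but it becomes one after restriction to the rows below $i$.
\end{enumerate}
Statements \textup{(ii)} and \textup{(iii)} also hold with rows, read from the bottom up, exchanged with columns, read from left to right.
\end{lemma}
\begin{proof}
The three statements are clear for a reduced matrix, and left-to-right operations preserve the ranks and spans involved. By (i), pivots are compatible with reflection of $M$ in its antidiagonal, which gives the last claim.
\end{proof}

We also need a version of the usual multiscale transport bound (see, e.g.,~\cite{WB}) that allows deletions. Consider nested partitions into cubes of sides $s_0>s_1>\cdots\to0$, covering the supports of $P$ and $P'$. Suppose some cubes are declared \emph{active}, and put
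\[
\Delta_\ell(P,P')=\sum_{B\text{ active of level }\ell}|P(B)-P'(B)| .
\]

\begin{lemma}\label{lem:transport}
Suppose that children of active cubes are active, that no active cube of level $0$ meets the supports, and that $w\le Ks_\ell$ on every inactive cube of level $\ell$, where $K\ge1$. Then
\[
W_p(P,P')^p\le\sum_{\ell\ge1}(Ks_{\ell-1})^p\,\Delta_\ell(P,P').
\]
\end{lemma}
\begin{proof}
Start at a level so fine that the cubes separate the points of the supports and every such point with $w>0$ is in an active cube. Delete the points in inactive cubes, at no cost. Now go up through the levels, and in each active cube match as much of the remaining mass as possible. At the starting level this is free. After level $\ell$, the mass left in an active cube $B$ is $|P(B)-P'(B)|$. If the parent of $B$ is inactive, delete this mass, at a cost of at most $(Ks_{\ell-1})^p$ per unit. Otherwise, the part of it that is matched in the parent costs at most $s_{\ell-1}^p$ per unit, and the rest is counted at the next level.
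\end{proof}

\section{The dyadic partial matching}\label{sec:matching}

We first define a matching $\cQ_f$ when all endpoints lie in $(0,1]$. A dyadic interval of level $\ell$ has the form $(i2^{-\ell},(i+1)2^{-\ell}]$, and dyadic squares and cubes are products of dyadic intervals of the same level.

To order the points $(a,b)\in(0,1]^2$, interlace the non-terminating binary expansions of $a$ and $b$, starting with $a$, and compare the results lexicographically. This is the \emph{Morton order} $\prec$. It extends the coordinatewise order, so its initial segments are downsets. Moreover, every dyadic square is an interval for $\prec$. We sort both the rows and the columns of $F$ increasingly by $\prec$, breaking ties arbitrarily.

Every dyadic rational $\tau\in(0,1)$ is an odd multiple of a unique power of two, which we call $h_\tau$. The squares
\[
\Omega_\tau=(\tau-h_\tau,\tau]\times(\tau,\tau+h_\tau]
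\]
partition $\{(a,d):0<a<d\le1\}$. Indeed, $(a,d)\in\Omega_\tau$ exactly when $\tau$ is the midpoint of the smallest dyadic interval containing $a$ and $d$. With $h=h_\tau$, form the block matrix
\[
M_\tau=\begin{pmatrix}F_{\tau-h,\tau}&F_{\tau,\tau}\\ 0&F_{\tau,\tau+h}\end{pmatrix}.
\]
The rows and columns through $F_{\tau,\tau}$ are called \emph{main}, and the others form the \emph{border}.

\begin{definition}
A pivot $(i,j)$ of $M_\tau$ is \emph{retained} if it lies in a main row and a main column, and $(a_j,d_i)\in\Omega_\tau$. We let $\cQ_f(I,J)$ be the number of retained pivots, over all $\tau$, with column label $I$ and row label $J$.

For $f\in\cM_L$ and $\omega\in(0,L)$, we obtain $\cQ^\omega_f$ by applying this construction in the coordinate $t\mapsto(t+\omega)/2L$.
\end{definition}

\begin{theorem}\label{thm:matching}
$\cQ_f$ is a partial matching, and matched bars overlap. Exactly $\rank f_{1/2}$ of its pairs satisfy $1/2\in I\cap J$.
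\end{theorem}
\begin{proof}
For $t\ge a_j$, call column $j$ \emph{dependent at $t$} if it is a combination of the earlier columns of $F_{t,t}$. As $t$ grows, $F_{t,t}$ loses rows and gains columns, so a dependent column stays dependent.

Suppose that column $j$ has a retained pivot in $M_\tau$. On the main columns, the border rows are copies of main rows. Hence dependence at $\tau$ would make column $j$ of $M_\tau$ a combination of earlier columns, contrary to Lemma~\ref{lem:pivots}(iii). By the same lemma, column $j$ is a combination of earlier columns on the border rows, where the border columns vanish. So $j$ is independent at $\tau$ and dependent at $\tau+h_\tau$.

Suppose it also has a retained pivot in $M_{\tau'}$, with $\tau'>\tau$. The squares $\Omega_\tau$ and $\Omega_{\tau'}$ are disjoint and their first sides both contain $a_j$. So their second sides are disjoint, and $\tau+h_\tau\le\tau'$. Then $j$ is dependent at $\tau'$, a contradiction. Thus each column is used at most once.

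Similarly, for $t<d_i$, call row $i$ dependent at $t$ if it is a combination of the lower rows of $F_{t,t}$. This property persists as $t$ decreases. By the reflected argument, a row with a retained pivot in $M_\tau$ is independent at $\tau$ and dependent at $\tau-h_\tau$, and so it is used at most once.

The row and the column of a pivot are nonzero, so a retained pivot of $M_\tau$ has $\tau\in I\cap J$ by~\eqref{eq:support}. Finally, $M_{1/2}=F_{1/2,1/2}$ has no border and all its pivots are retained, and $1/2\in I\cap J$ implies $(a,d)\in\Omega_{1/2}$.
\end{proof}

\begin{example}
Take Example~\ref{exa:jump} with $a=1$ and $L=8$, and measure the new coordinate in units of $1/16$. For $\omega=3.5$, the bars of $V$ become $I_1=(4.5,11.5)\prec I_2=(5.5,10.5)$. For $\omega=4.5$, they become $I_2=(6.5,11.5)\prec I_1=(5.5,12.5)$. In both cases $M_{1/2}=(1\ \ 1)$. So $J$ is matched with $I_1$ for the first shift and with $I_2$ for the second. \exend
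\end{example}

Only a few of the matrices $M_\tau$ have to be reduced. Let $r(s,t)=\rank F_{s,t}$, which is the number of bars $[a,d)$ of the image $fV$ with $a\le s$ and $d>t$. Subtract from each border column the main column with the same index, and then do the same for the rows. This leaves only the blocks $F_{\tau,\tau}$ and $-F_{\tau-h,\tau+h}$, so $\rank M_\tau=r(\tau,\tau)+r(\tau-h,\tau+h)$. By Lemma~\ref{lem:pivots}(i), the number of pivots in the main block is
\[
r(\tau,\tau)+r(\tau-h,\tau+h)-r(\tau-h,\tau)-r(\tau,\tau+h),
\]
which is the number of bars of $fV$ in $\Omega_\tau$. The algorithm is therefore as follows.
\begin{enumerate}
\item Compute the barcode of $fV$, in cubic time~\cite{GST}.
\item Sort $F$ by the Morton order.
\item For each $\tau$ such that $\Omega_\tau$ contains a bar of $fV$, reduce $M_\tau$ and output its retained pivots.
\end{enumerate}
If $f$ has $n$ bars, there are at most $n$ reductions of matrices of size at most $2n$. This takes $O(n^4)$ field operations.

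\section{Properties of the dyadic matching}\label{sec:properties}

For initial segments $D,E$ of the Morton order, let $R_\tau(D,E)$ be the rank of
\[
V_{\tau-h}\oplus(V_D)_\tau\longrightarrow(U/U_E)_\tau\oplus U_{\tau+h},\qquad
(v',v)\longmapsto\big(f_\tau(\rho v'+v),\ \varphi f_\tau v\big).
\]
This is the rank of the lower left submatrix of $M_\tau$ formed by the border, the main columns labelled in $D$, and the main rows labelled outside $E$. Let $D'\subseteq D$ and $E'\subseteq E$ be initial segments, let $B=(D\setminus D')\times(E\setminus E')$, and suppose that $(a,d)\in\Omega_\tau$ throughout $B$. Lemma~\ref{lem:pivots}(i) gives
\begin{equation}\label{eq:rank}
\cQ_f(B)=R_\tau(D,E')-R_\tau(D',E')-R_\tau(D,E)+R_\tau(D',E).
\end{equation}

\begin{proposition}\label{prop:additive}
$\cQ_f$ depends only on the isomorphism class of $f$. The rule $\cQ$ is additive and exact.
\end{proposition}
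\begin{proof}
The ranks $R_\tau(D,E)$ are additive invariants of $f$, so the first two claims follow from~\eqref{eq:rank} with $B$ a single point. For $f=k_{IJ}$, only the $\tau$ with $(a,d)\in\Omega_\tau$ can contribute, and then $M_\tau=(1)$. The maps $k_I\to0$ and $0\to k_J$ have no pivots. Exactness follows by additivity.
\end{proof}

\subsection{Rounding to a grid}

Define $f^{(\ell)}_t=f_{\lfloor t\rfloor}$, where $\lfloor t\rfloor$ is the largest multiple of $2^{-\ell}$ not exceeding $t$. This is an exact functor. It rounds all endpoints up to multiples of $2^{-\ell}$ and discards the bars that become empty. The map $f^{(\ell)}$ carries the same information as the restriction of $f$ to the grid
\[
G_\ell=2^{-\ell}\bZ\cap(0,1).
\]
In this section and the next, a dyadic cube is \emph{active} if $a<d$ at all of its points.

\begin{proposition}\label{prop:rounding}
If $B$ is an active cube of level $\ell$, then $\cQ_f(B)=\cQ_{f^{(\ell)}}(B)$.
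\end{proposition}
\begin{proof}
The $a$-side and the $d$-side of $B$ are distinct dyadic intervals of level $\ell$. So their product lies in one square $\Omega_\tau$, with $h_\tau\ge2^{-\ell}$. As $B$ is a product of two dyadic squares, formula~\eqref{eq:rank} applies with initial segments that are unions of squares of level $\ell$. For such a segment, $(V^{(\ell)})_D=(V_D)^{(\ell)}$, because rounding up keeps each bar in its square. The times $\tau$ and $\tau\pm h_\tau$ are multiples of $2^{-\ell}$. Hence the four ranks are the same for $f$ and $f^{(\ell)}$.
\end{proof}

\subsection{Recovering summands from a noisy map}

Rounding already gives a guarantee for individual pairs.

\begin{theorem}\label{thm:recovery}
Let $f,g\in\cM_L$ be $\delta$-interleaved, with $\delta>0$ and $g\cong g_0\oplus\bigoplus_{\nu}k_{I_\nu J_\nu}$. For each $\omega$, one can assign distinct pairs of $\cQ^\omega_f$ (counted with multiplicity) to some of the indices $\nu$, so that for every $\nu$ and every $0<r\le|I_\nu\cap J_\nu|$,
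\[
\Pr\big[\,\nu\text{ is assigned a pair within distance $r$ of }(I_\nu,J_\nu)\,\big]\ge1-16\delta/r .
\]
\end{theorem}
\begin{proof}
In the original coordinate, the grid of level $\ell$ is $s_\ell\bZ-\omega$, with $s_\ell=2^{1-\ell}L$. Call $\nu$ \emph{safe at level $\ell$} if the cube of level $\ell$ containing $(I_\nu,J_\nu)$ is active, and its four endpoints are at distance greater than $\delta$ from this grid. Let $e$ be the sum of the safe summands. The interleaving gives morphisms $e(-\delta)\to f\to e(\delta)$ whose composite is the structure map. At grid times, the structure maps $e(-\delta)\to e\to e(\delta)$ are invertible. So $e^{(\ell)}$ is a direct summand of $f^{(\ell)}$. By Propositions~\ref{prop:additive} and~\ref{prop:rounding}, each active cube $B$ of level $\ell$ contains at least as many pairs of $\cQ^\omega_f$ as indices that are safe at level $\ell$.

Let $\ell(\nu)$ be the largest level at which $\nu$ is safe, if there is one. Treat the indices in order of decreasing $\ell(\nu)$, and assign to $\nu$ an unused pair in its cube $B$ of level $\ell(\nu)$. Any index that took a pair from $B$ earlier lies in $B$ and is also safe at level $\ell(\nu)$. So an unused pair exists.

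Choose $\ell\ge1$ with $r/2<s_\ell\le r$. The cube of $\nu$ at this level is active, since $d_\nu-a_\nu\ge s_\ell$. As $L$ is a multiple of $s_\ell$, each endpoint is within $\delta$ of the grid with probability at most $2\delta/s_\ell$. So $\nu$ is safe at level $\ell$ with probability at least $1-16\delta/r$, and in that case its pair is within distance $r$.
\end{proof}

This contains a probabilistic form of the induced matching theorem of~\cite{BL}.

\begin{corollary}
Suppose that the bars of $\ker f$ and $\coker f$ have length at most $\varepsilon>0$. For every bar $H$ of $U$ and $0<r\le|H|$, with probability at least $1-32\varepsilon/r$ there is a pair $(I,J)$ in $\cQ^\omega_f$ with both $I$ and $J$ within distance $r$ of $H$. Different bars $H$ can be given different pairs.
\end{corollary}
\begin{proof}
Define $\psi\colon U\to V(2\varepsilon)$ by pushing a vector forward by $\varepsilon$, lifting it through $f$, and pushing it forward by $\varepsilon$ again. The hypotheses make this well defined, and $\psi f$ and $f\psi$ are structure maps. So the morphisms $(f,\mathrm{Id})\colon f\to\mathrm{Id}_U$ and $(\psi,\varphi)\colon\mathrm{Id}_U\to f(2\varepsilon)$ yield a $2\varepsilon$-interleaving. Apply Theorem~\ref{thm:recovery} with $g=\mathrm{Id}_U$.
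\end{proof}

\section{Stability of the dyadic matching}\label{sec:stability}

We now compare two arbitrary maps, which need not have any interval summands.

\begin{theorem}\label{thm:stability}
Let $f,g\in\cM_L$ and let $\omega$ be uniform in $(0,L)$. For $p>2$,
\[
\EE\,W_p(\cQ^\omega_f,\cQ^\omega_g)^p\le C_p\,L^{p-1}d_1(f,g),\qquad C_p=12\cdot4^p\sum_{\ell\ge1}\ell\,2^{(2-p)\ell}.
\]
If $f$ and $g$ have at most $n$ bars each and $d_1(f,g)\le\eta$ with $\eta>0$, then for an absolute constant $C$,
\[
\EE\,W_2(\cQ^\omega_f,\cQ^\omega_g)^2\le C\,L\eta\log^2(2+nL/\eta).
\]
\end{theorem}

Together with Lemma~\ref{lem:d1} and the previous two sections, this proves Theorem~\ref{thm:main}(a). By convexity, the same bounds hold for the average $\EE\,\cQ^\omega_f$, which is a deterministic, additive, exact fractional rule. We also obtain an analogue for matchings of the cellular Wasserstein stability of barcodes~\cite{ST}.

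\begin{corollary}\label{cor:filtrations}
Let $u\ge v$ and $u'\ge v'$ be monotone functions from the simplices of a finite complex to $[0,L]$. Let $f\in\cM_L$ be the map $H_q(\{u\le t\})\to H_q(\{v\le t\})$, $t\in[0,L)$, and define $f'$ in the same way. For $p>2$,
\[
\EE\,W_p(\cQ^\omega_f,\cQ^\omega_{f'})^p\le C_p\,L^{p-1}\big(\|u-u'\|_1+\|v-v'\|_1\big).
\]
\end{corollary}
\begin{proof}
Both $f$ and $f'$ have a morphism to the map defined by $\min(u,u')\ge\min(v,v')$. Adding $m$ simplices to a complex induces a map on $H_q$ whose kernel and cokernel have total dimension at most $m$. Integrating over $t$ gives $d_1(f,f')\le\|u-u'\|_1+\|v-v'\|_1$.
\end{proof}

To prove Theorem~\ref{thm:stability}, we break a morphism of rounded maps into steps that each move one endpoint.

\subsection{Elementary steps}

Fix $\ell\ge1$, put $s=2^{-\ell}$, and identify rounded maps with their restrictions to $G_\ell$. An \emph{elementary step at $t\in G_\ell$} is an injective or surjective morphism of such maps whose cokernel or kernel is one-dimensional and lies at time $t$. We allow empty bars $[x,x)$ as labels of zero rows or columns. These have no effect on pivots.

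\begin{lemma}\label{lem:step}
Let $\theta\colon f\to f'$ be an elementary step at $t$. Then $f$ and $f'$ have matrices $F$ and $F'$, with the same index sets, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item all endpoints agree except one, which is $t+s$ for $f$ and $t$ for $f'$;
\item $F(i,j)=F'(i,j)$ whenever $a_j<d_i$ holds for both maps.
\end{enumerate}
\end{lemma}
\begin{proof}
One component of $\theta$ is an isomorphism. Call the other $X\to X'$.

Suppose that it is injective. The quotient map $X'\to k_{[t,t+s)}$ can be nonzero only on generators born at $t$. Among the generators on which it is nonzero, choose one with the earliest death, and subtract multiples of it from the others so that the quotient map vanishes on them. In this new basis, $X$ is obtained from $X'$ by shortening one bar $[t,y)$ to $[t+s,y)$.

Suppose that it is surjective. Its kernel is spanned by a combination of generators that die at $t+s$. Replace the youngest generator that occurs by this combination. In this new basis, $X'$ is obtained from $X$ by shortening one bar $[x,t+s)$ to $[x,t)$.

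This proves (i), with both components of $\theta$ diagonal and equal to the identity where corresponding bars overlap. For (ii), at most one of $a_j,d_i$ has changed, so there is a time $t_0$ with $a_j\le t_0<d_i$ for both maps. Compare the $(i,j)$ entries of $\theta f=f'\theta$ at $t_0$. The left one is $F(i,j)$ and the right one is $F'(i,j)$: in each case, if that coefficient is nonzero, then~\eqref{eq:support} shows that the three bars involved contain $t_0$.
\end{proof}

Moving one endpoint may change a great many pivots. The next lemma shows that the effect on the cubes of level $\ell$ is bounded independently of the size of the matrices.

\begin{lemma}\label{lem:key}
If $f\to f'$ is an elementary step at $t\in G_\ell$, then
\[
\Delta_\ell(\cQ_f,\cQ_{f'})\le4^\ell\,(8h_t+16\,\ell\,h_t^2).
\]
\end{lemma}
\begin{proof}
Take matrices as in Lemma~\ref{lem:step}, and suppose first that the label of a column $j$ changes. For every $\tau$, the matrices $M_\tau$ of the two maps have the same rows in the same order. They differ only in the presence and position of the main and border copies of column $j$.

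Call $(\tau,S)$ \emph{eligible} if $\tau\in G_\ell$ and $S$ is a square of level $\ell$ whose $a$-side lies in $(\tau-h_\tau,\tau]$. Each $\tau$ is in $4^\ell h_\tau$ eligible pairs. Each $S$ is in at most $\ell$, one for each value of $h_\tau$. Every active cube $S\times T$ of level $\ell$ lies over one square $\Omega_\tau$, and then $(\tau,S)$ is eligible. The mass of the cube is the number of pivots of $M_\tau$ with main column labelled in $S$ and main row labelled in $T$.

Fix an eligible pair. Let $\Sigma^-$ be the span of the border columns of $M_\tau$ and the main columns whose labels precede $S$. Let $\Sigma^+$ be spanned by $\Sigma^-$ and the main columns labelled in $S$. By Lemma~\ref{lem:pivots}(ii), the pivots of the latter columns occupy the rows
\[
\low(\Sigma^+)\setminus\low(\Sigma^-).
\]
Passing from $f$ to $f'$ adds or removes at most two vectors in each spanning set. Each addition or removal changes $\low$ by at most one element. So the displayed set changes by at most four elements, and the cubes belonging to $(\tau,S)$ contribute at most $4$ to $\Delta_\ell$ in total.

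It remains to count the eligible pairs for which a spanning set changes. There are two ways in which this can happen.
\begin{enumerate}[label=(\roman*)]
\item A copy of column $j$ appears or disappears. Then $\tau=t$ or $\tau-h_\tau=t$. In the second case $h_\tau$ is one of $h_t/2,h_t/4,\ldots$, and it determines $\tau$. This gives at most $2\cdot4^\ell h_t$ pairs.
\item The main copy of column $j$ changes its position relative to $S$. Both $t$ and $t+s$ lie in the dyadic interval $(t-h_t,t+h_t]$, so the old and new labels lie in one dyadic square of side $2h_t$. That square is an interval of the Morton order, so it must contain $S$. This gives at most $4\cdot4^\ell h_t^2$ squares $S$, and at most $\ell$ times as many pairs.
\end{enumerate}
Multiplying by $4$ gives the bound. If the label of a row changes, use the reflected form of Lemma~\ref{lem:pivots}(ii). The eligible squares are then those with $d$-side in $(\tau,\tau+h_\tau]$, case (i) becomes $t\in\{\tau,\tau+h_\tau\}$, and the counts are the same.
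\end{proof}

\subsection{The proof of Theorem~\ref{thm:stability}}

Let $\theta\colon f\to g$ be a morphism in $\cM_L$. Pass to the coordinate given by $\omega$ and restrict to $G_\ell$. The grid point $t$ corresponds to the original time $2Lt-\omega$. Factor the restricted morphism through its image, and take composition series of its kernel and cokernel. Simple representations of a finite poset are one-dimensional, so this writes the morphism as a composite of elementary steps, with $e_\theta(2Lt-\omega)$ steps at $t$. Proposition~\ref{prop:rounding} and Lemma~\ref{lem:key} give
\[
\Delta_\ell(\cQ^\omega_f,\cQ^\omega_g)\le4^\ell\sum_{t\in G_\ell}(8h_t+16\,\ell\,h_t^2)\,e_\theta(2Lt-\omega).
\]
The expectation of $e_\theta(2Lt-\omega)$ is at most the cost of $\theta$ divided by $L$. For $1\le i\le\ell$, exactly $2^{i-1}$ grid points have $h_t=2^{-i}$. Hence $\sum_t h_t=\ell/2$ and $\sum_t h_t^2\le1/2$. Since $\Delta_\ell$ satisfies the triangle inequality, we can add these estimates along a zigzag. For all $f,g\in\cM_L$ we get
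\[
\EE\,\Delta_\ell(\cQ^\omega_f,\cQ^\omega_g)\le12\,\ell\,4^\ell\,d_1(f,g)/L .
\]
Also $\Delta_\ell\le n$, because each matching has at most $n/2$ pairs.

In the original coordinate the cubes have side $s_\ell=2^{1-\ell}L$. The cube of level $0$ is inactive, and $d-a<s_\ell$ on inactive cubes of level $\ell$. Since $I\cap J\subseteq[a,d)$, Lemma~\ref{lem:transport} applies with $K=1$:
\[
\EE\,W_p(\cQ^\omega_f,\cQ^\omega_g)^p\le\sum_{\ell\ge1}(4L\,2^{-\ell})^p\min\big\{12\,\ell\,4^\ell d_1(f,g)/L,\ n\big\}.
\]
For $p>2$, take the first term of the minimum. For $p=2$, let $\ell_0$ be the least integer with $4^{\ell_0}\ge2+nL/\eta$. The terms with $\ell\le\ell_0$ add up to at most $192L\eta\ell_0^2$, and the others to at most $16L^2n4^{-\ell_0}\le16L\eta$. \qed

\section{A fractional matching for small exponents}\label{sec:small}

The factor $4^\ell$ in Lemma~\ref{lem:key} is the source of the restriction $p\ge2$. In this section we prove Theorem~\ref{thm:main}(b) by a different construction, which is exact but which we do not claim to be additive. We count the approximate summands of $f$ in each cube, and then assemble these counts into a matching from coarse to fine. By rescaling, we may take $L=1$.

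\subsection{Counting approximate summands}

A box $B=(a^-,a^+]\times(b^-,b^+]\times(c^-,c^+]\times(d^-,d^+]$ is \emph{admissible} if $a^+\le d^-$. Define the downsets
\[
D^+=\{a\le a^+\text{ and }b\le b^+\},\qquad D^-=\{a\le a^-\text{ or }b\le b^-\},
\]
and define $E^\pm$ in the same way from $c^\pm$ and $d^\pm$. Put
\[
X_f(B)=fV_{D^+}\cap U_{E^+},\qquad Y_f(B)=U\big/(fV_{D^-}+U_{E^-}).
\]
Let $N_f(B)$ be the rank of the map $X_f(B)_{a^+}\to Y_f(B)_{d^-}$ induced by $\varphi$. Related intersections and quotients appear in~\cite{GST,DSTG}. The proof of (iii) below is in the spirit of the triangularity argument of Bjerkevik~\cite{Bj}.

\begin{lemma}\label{lem:N}
For admissible boxes, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f$ is interval decomposable, $N_f(B)$ is the number of summands $k_{IJ}$ with $(I,J)\in B$.
\item If $f$ and $g$ are $\delta$-interleaved, $\delta\ge0$, and $B'\supseteq B+[-\delta,\delta]^4$, then $N_f(B)\le N_g(B')$.
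\item If $f$ has at most $n$ bars, the sum of $N_f$ over the admissible cubes of any cubical grid is at most $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The number $N_f(B)$ is additive and vanishes for zero maps. For $f=k_{IJ}$, the map defining it is nonzero exactly when $a\le a^+\le d^-<d$, $I\in D^+\setminus D^-$ and $J\in E^+\setminus E^-$. This says that $(I,J)\in B$.

(ii) The interleaving morphisms send the submodule attached to a downset into the one attached to its translate by $(\delta,\delta)$. So the map defining $N_f(B)$ factors as
\[
X_f(B)_{a^+}\to X_g(B')_{a'^+}\to Y_g(B')_{d'^-}\to Y_f(B)_{d^-},
\]
where we use $a^++\delta\le a'^+\le d'^-\le d^--\delta$.

(iii) For each cube $B$, choose $N_f(B)$ vectors $u\in X_f(B)_{a^+}$ and as many functionals $\xi$ on $Y_f(B)_{d^-}$, so that the numbers $\xi(\varphi u)$ form an identity matrix. Write each $u$ and $\xi$ in coordinates indexed by all bars of $U$, with zeros at the bars that are not alive at the relevant time. Order the cubes lexicographically by $(a,b,c,d)$. Let $u$ belong to $B$, and let $\xi'$ belong to a later cube $B'$. Then $a^+\le a'^+\le d'^-$, so the dot product of $u$ and $\xi'$ is $\xi'(\varphi u)$. In some coordinate $B$ lies strictly below $B'$, so $D^+\subseteq D'^-$ or $E^+\subseteq E'^-$. Either way, $\xi'(\varphi u)=0$. The matrix of all dot products is therefore triangular with unit diagonal. So the vectors $u$ are independent in a space of dimension at most $n$.
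\end{proof}

Fix an integer $\kappa\ge2$, to be specified later. Choose $\lambda\in[1,2]$ and $z\in[0,1)^4$ uniformly and independently. The cubes of level $\ell\ge0$ are now
\[
\lambda\big(z+\kappa^{-\ell}(m+(0,1]^4)\big),\qquad m\in\bZ^4,
\]
with side $s_\ell=\lambda\kappa^{-\ell}$. Such a cube is \emph{active} if its centre satisfies $d-a\ge10\kappa^{-\ell}$. Thus $d-a\ge8\kappa^{-\ell}$ on active cubes, and $d-a\le12\kappa^{-\ell}$ on inactive ones. It follows that active cubes are admissible, and that the hypotheses of Lemma~\ref{lem:transport} hold with $K=6$.

Each cube is a product $S\times T$ of two squares. Let $\alpha_\ell(S)$ be the number of bars of $V$ in $S$ if $S$ misses the diagonal, and $0$ otherwise. Define $\beta_\ell(T)$ in the same way from $U$. The \emph{data of level $\ell$} are the arrays $\alpha_\ell$ and $\beta_\ell$, and the values of $N_f$ on the active cubes of level $\ell$.

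\begin{lemma}\label{lem:data}
Let $f$ and $g$ be $\delta$-interleaved, with at most $n$ bars each. The $\ell^1$ distance $\varepsilon_\ell$ between their data of level $\ell$ satisfies $\EE\,\varepsilon_\ell\le328\,n\delta\kappa^\ell$.
\end{lemma}
\begin{proof}
Put $\sigma=\kappa^{-\ell}$. By the algebraic stability theorem~\cite{BL}, the bars of $f$ and $g$ can be partially matched, domain with domain and codomain with codomain, so that each bar is within $\delta$ of its partner or, if it has none, of a point on the diagonal. A bar contributes to the difference of the arrays $\alpha_\ell,\beta_\ell$ only if the grid separates it from that partner or point. This has probability at most $2\delta/\sigma$. So these arrays contribute at most $4n\delta/\sigma$.

For $N$, if $\delta\ge\sigma/4$, Lemma~\ref{lem:N}(iii) gives the bound $2n\le8n\delta/\sigma$. Assume that $\delta<\sigma/4$. Let $B(x,s)$ be the cube with centre $x$ and side $s$, and for $0<s\le3\sigma$ put
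\[
\Phi(s)=\int_{\{d-a\ge10\sigma\}}N_f(B(x,s))\,dx .
\]
Averaging Lemma~\ref{lem:N}(iii) over the translates of a grid gives $\Phi(s)\le ns^4$. By Lemma~\ref{lem:N}(ii), both $N_f(B(x,s))$ and $N_g(B(x,s))$ lie between $N_f(B(x,s-2\delta))$ and $N_f(B(x,s+2\delta))$. The side $s_\ell$ is uniform in $[\sigma,2\sigma]$, and given the side, the grid is uniformly translated. So the expected contribution of $N$ is at most
\[
\frac1\sigma\int_\sigma^{2\sigma}\frac{\Phi(s+2\delta)-\Phi(s-2\delta)}{s^4}\,ds
\le\frac1{\sigma^5}\int_{2\sigma-2\delta}^{2\sigma+2\delta}\Phi(s)\,ds\le\frac{324\,n\delta}{\sigma}. \qedhere
\]
\end{proof}

\subsection{Assembling the matching}

We regard a function on cubes $S\times T$ as an array with rows $S$ and columns $T$. To \emph{cap} a nonnegative vector $x$ at $y\ge0$ is to replace it by $yx/\|x\|_1$ if $\|x\|_1>y$, and to leave it unchanged otherwise. If $(x,y)$ is replaced by $(x',y')$, the result changes by at most $2\|x-x'\|_1+|y-y'|$ in the $\ell^1$ norm.

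We construct nonnegative arrays $\mu_\ell$, supported on the active cubes of level $\ell$, with two properties:
\begin{itemize}
\item the row sums are at most $\alpha_\ell$ and the column sums are at most $\beta_\ell$;
\item the values of $\mu_\ell$ on the children of an active cube $B$ add up to $\mu_{\ell-1}(B)$.
\end{itemize}
Start with $\mu_0=0$. Call an active cube \emph{old} if its parent is active, and \emph{new} otherwise. Given $\mu_{\ell-1}$, proceed as follows.
\begin{enumerate}
\item Take the values of $N_f$ on the old cubes of level $\ell$. Cap the children of each $B$ at $\mu_{\ell-1}(B)$, then cap the rows at $\alpha_\ell$, and then cap the columns at $\beta_\ell$. Call the result $A$.
\item Let $m(B)\ge0$ be $\mu_{\ell-1}(B)$ minus the sum of $A$ over the children of $B$. Let $\alpha\ge0$ be $\alpha_\ell$ minus the row sums of $A$, and define $\beta$ similarly. For a square $S$ of level $\ell-1$, let $\alpha_S$ be the restriction of $\alpha$ to its children. Let $\widehat\alpha_S=\alpha_S/\|\alpha_S\|_1$, or the uniform probability vector if $\alpha_S=0$. Define $\beta_T$ and $\widehat\beta_T$ similarly. On the children of each active $S\times T$, set
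\[
\mu_\ell=A+m(S\times T)\,\widehat\alpha_S\otimes\widehat\beta_T .
\]
\item Take the values of $N_f$ on the new cubes. Cap the rows at the still unused part of $\alpha_\ell$, and then the columns at the still unused part of $\beta_\ell$. This defines $\mu_\ell$ on the new cubes.
\end{enumerate}
The second property is clear. For the first, note that $\alpha_{\ell-1}(S)$ is at most the sum of $\alpha_\ell$ over the children of $S$, and likewise for $\beta$. By induction,
\begin{equation}\label{eq:room}
\sum_Tm(S\times T)\le\|\alpha_S\|_1,\qquad\sum_Sm(S\times T)\le\|\beta_T\|_1 .
\end{equation}
So step 2 adds at most $\alpha$ to the row sums and at most $\beta$ to the column sums, as required.

The array $\mu_\ell$ vanishes on cubes that contain no pair of bars. For large $\ell$, each square contains at most one distinct bar, and each pair of bars with $a<d$ lies in an active cube. From then on, the value of $\mu_\ell$ on the cube of a pair $(I,J)$ is constant. Call it $\mu_f(I,J)$. Then $\mu_f$ is a fractional partial matching, and $\mu_f(B)=\mu_\ell(B)$ for every active cube $B$ of level $\ell$. We define
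\[
\cS_f=\EE\,\mu_f ,
\]
the average over $\lambda$ and $z$. It depends only on the isomorphism class of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $f$ be interval decomposable. A summand $k_{IJ}$ in an active cube $S\times T$ of level $\ell$ has $|I|,|J|\ge d-a\ge8\kappa^{-\ell}$, so $S$ and $T$ miss the diagonal. By Lemma~\ref{lem:N}(i), the values of $N_f$ on active cubes therefore have both properties above, and they vanish at level $0$. By induction, no cap has any effect, $m=0$, and $\mu_\ell=N_f$. Hence $\cS$ is exact.

Next we claim that $\mu_\ell$ is a Lipschitz function, for the $\ell^1$ norms, of $\mu_{\ell-1}$ and the data of level $\ell$, with a constant $C_0$ that does not depend on $\kappa$. This is clear for capping, subtracting and forming sums. For the product in step 2, mark a second input by primes. We have
\[
\|\alpha_S\|_1\,\|\widehat\alpha_S-\widehat\alpha'_S\|_1\le2\|\alpha_S-\alpha'_S\|_1,
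\]
and likewise for $\beta$. By~\eqref{eq:room}, the products change in total by at most
\begin{multline*}
\|m-m'\|_1+\sum_{S,T}m(S\times T)\big(\|\widehat\alpha_S-\widehat\alpha'_S\|_1+\|\widehat\beta_T-\widehat\beta'_T\|_1\big)\\
\le\|m-m'\|_1+2\|\alpha-\alpha'\|_1+2\|\beta-\beta'\|_1 .
\end{multline*}
This proves the claim. So $\Delta_\ell=\Delta_\ell(\mu_f,\mu_g)$ satisfies $\Delta_0=0$ and $\Delta_\ell\le C_0(\Delta_{\ell-1}+\varepsilon_\ell)$.

Now fix $\kappa\ge2C_0$. Lemma~\ref{lem:data} and induction give $\EE\,\Delta_\ell\le656\,C_0\,n\delta\kappa^\ell$. By convexity and Lemma~\ref{lem:transport},
\[
W_p(\cS_f,\cS_g)^p\le\sum_{\ell\ge1}(12\kappa^{1-\ell})^p\min\big\{656\,C_0\,n\delta\kappa^\ell,\ n\big\}.
\]
For $p>1$, the first term of the minimum gives a geometric series with sum $C_pn\delta$. For $p=1$, the $O(\log(2+1/\delta))$ terms with $\kappa^\ell\le1/\delta$ are each $O(n\delta)$, and the others add up to $O(n\delta)$.
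\end{proof}

\section{Optimality of the bounds}\label{sec:lower}

The lower bound comes from extending the family of Example~\ref{exa:jump} until both of its ends are interval decomposable.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
First take $L=8$. Let $I_2=[2,7)$ and $J=[0,5)$, and put
\[
I_1(u)=\begin{cases}[1,6+u)&\text{if }0\le u\le2,\\ [u-1,8)&\text{if }2\le u\le4.\end{cases}
\]
The distance from $I_1(u)$ to $I_2$ is always $1$. Let $f_u$ be the direct sum of $N$ copies of $(1\ \ 1)\colon k_{I_1(u)}\oplus k_{I_2}\to k_J$. Sending each generator to the corresponding generator defines a $|u-u'|$-interleaving of $f_u$ and $f_{u'}$.

Since $I_1(0)\le I_2$, we can subtract the first generator from the second. This shows that $f_0$ is a sum of $N$ copies of $k_{I_1(0)J}\oplus(k_{I_2}\to0)$. Since $I_2\le I_1(4)$, the map $f_4$ is likewise a sum of $N$ copies of $k_{I_2J}\oplus(k_{I_1(4)}\to0)$. So for an exact rule, $x(u)=P_{f_u}(I_2,J)$ satisfies $x(0)=0$ and $x(4)=N$.

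In any plan between $P_{f_u}$ and $P_{f_{u'}}$, a mass of at least $|x(u)-x(u')|$ at the point $(I_2,J)$ is either moved a distance $1$ or deleted. As $w(I_2,J)=3/2$, we get $W_p^p\ge|x(u)-x(u')|$.

For general $L$, multiply all endpoints by $L/8$, and divide $[0,4]$ into $\lceil L/(2\delta)\rceil\le L/\delta$ equal steps. Consecutive maps are $\delta$-interleaved, and on some step $\EE\,|x(u)-x(u')|\ge N\delta/L$. On that step, $\EE\,W_p^p\ge(L/8)^pN\delta/L$. If the rule is deterministic and integer-valued, take $N=1$. Then $|x(u)-x(u')|=1$ on some step, and $W_p\ge L/8$.
\end{proof}

The same family rules out bottleneck stability for fractional rules. However small $\delta$ is, on some step a positive mass must be moved or deleted at a distance of at least $L/8$.

\section{Conclusions and future work}

An exact induced matching cannot be deterministic, integer-valued and continuous. Once randomness or fractional weights are allowed, the best possible bound on $W_p^p$ has order $L^{p-1}n\delta$ for every $p>1$. For $p>2$ it is attained by an additive partial matching that needs only one random number and column reductions.

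Several questions remain open. We do not know whether an additive rule can attain the optimal order for $1<p\le2$, or whether the logarithm at $p=1$ is necessary. Our algorithm reduces each $M_\tau$ from scratch, and sharing work between these reductions might bring its cost closer to the cubic cost of $\cP_f$. Finally, the applications in~\cite{RB,Stucki} compare two modules through maps into a third, and it would be useful to extend the construction to that setting.

\appendix
\section{Comparison with $\cP_f$ and $\chi_f$}\label{app:comparison}

Both $\cP_f$ and $\chi_f$ have the following two properties~\cite{BL,GST}.
\begin{enumerate}[label=(\Alph*)]
\item The intersections $I\cap J$ of the matched pairs form the barcode of $fV$.
\item Matched pairs satisfy $J\le I$, and if $f$ is surjective, then every bar of $U$ is fully matched.
\end{enumerate}
The rules of this article do not have these properties in general, and no stable exact rule can have them. Call a rule \emph{continuous} if $W_p(P_f,P_g)\to0$ whenever $g$ tends to $f$ in the interleaving distance with a bounded number of bars.

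\begin{proposition}
A continuous exact rule, even a fractional one, satisfies neither \textup{(A)} nor \textup{(B)}.
\end{proposition}
\begin{proof}
We may take $L=8$. In Example~\ref{exa:jump}, the image has the single bar $[\min(a,2),5)$. So (A) forces $P_f(I_2,J)=0$ for $a<2$ and $P_f(I_2,J)=1$ for $a>2$. By the estimate in Section~\ref{sec:lower}, this contradicts continuity at $a=2$.

For (B), let $0\le\varepsilon<1/2$ and take
\[
I_1=[0,4),\qquad I_2=[\varepsilon,3),\qquad J_1=[0,2),\qquad J_2=[\varepsilon,1),
\]
with generators $v_1,v_2,u_1,u_2$. Define a surjection $f_\varepsilon$ by $v_1\mapsto u_1$ and $v_2\mapsto u_1+u_2$. It is $\varepsilon$-interleaved with $f_0$. For $\varepsilon>0$ we have $J_2\not\le I_1$, so (B) forces the pairs $(I_2,J_2)$ and $(I_1,J_1)$. For $\varepsilon=0$, the bases $(v_1-v_2,\,v_2)$ and $(u_1+u_2,\,-u_2)$ show that $f_0\cong k_{I_1J_2}\oplus k_{I_2J_1}$. The pair $(I_1,J_1)$ has $w=1$ and is at distance $1$ from both pairs of $P_{f_0}$. Hence $W_p(P_{f_\varepsilon},P_{f_0})\ge1$ for every $\varepsilon>0$.
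\end{proof}

Exactness, (A) and (B) are all preserved by averaging. By convexity, the proposition therefore also applies to random rules that are continuous in expectation.

\end{document}
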